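\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bM}{\overline M}
\newcommand{\bH}{\overline H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\ty}{\tilde y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\La}{\langle\!\langle}
\newcommand{\Ra}{\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Mob}{Mob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hurwitz Divisors with Two Special Fibres]
{The Classes of the Hurwitz Divisors with Two Special Fibres}
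\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\ge3$ we give in closed form the class on $\bM_g$ of every Hurwitz divisor defined by covers of $\PP^1$ with at most two non-simple branch points. The degree and the two ramification profiles are arbitrary. The formulas hold for the reduced divisors, because we also show that a general curve of such a divisor carries only one cover of the given type. For one non-simple branch point we determine all the slopes.
\end{abstract}
\maketitle

\section{Introduction}

Covers of the projective line of genus $g$ with fixed ramification over $3g-1$ points depend on $3g-4$ parameters. The divisors that they sweep out in $\bM_g$ are the Hurwitz divisors, and their classes have been found one family at a time. Harris and Mumford \cite{HM} treated simple covers, Harris \cite{H} and Diaz \cite{Di} covers with one point of higher ramification, and Farkas \cite{Fa} covers with two triple points. Van der Geer and Kouvidakis \cite{GK} treated the divisor $D_2$ of curves of genus $2k$ having a cover of degree $k+1$ with two simple ramification points in one fibre. Faber and Pandharipande \cite{FP} proved that all Hurwitz cycles are tautological. Their argument is recursive, and it concerns the push-forward of a Hurwitz space, which differs from the class of the image by the degree of the map.

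In each of the families just listed at most two branch points are non-simple. Here we determine the class of every Hurwitz divisor with this property. There are infinitely many in each genus.

The ground field is $\CC$ and $g\geq3$. Classes are taken on the stack $\bM_g$ and written in the usual basis $\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$. A branch point of a cover of degree $d$ is \emph{simple} if its fibre has type $(2,1^{d-2})$. A cover is \emph{indecomposable} if it is not a composition of two maps of degree $>1$. Let $\mu,\nu\ne(1^d)$ be partitions of $d$ having $g-1$ parts altogether. We denote by $D_{\mu,\nu}\subset\bM_g$ the reduced closure of the locus of curves that admit an indecomposable cover with a fibre of type $\mu$, a fibre of type $\nu$, and $3g-3$ further branch points, all simple.

Let $\varepsilon_{\mu,\nu}$ be the number of ordered pairs of distinct branch points of types $\mu,\nu$ of such a cover. If neither type is simple, it is $1$ for $\mu\ne\nu$ and $2$ for $\mu=\nu$. It is $3g-2$ if exactly one type is simple, and $(3g-1)(3g-2)$ if both are.

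The answer is given by a generating function in variables $y_a$, one for each integer $a\ne0$. For a series $F$ in $u$ we write $[u^k]F$ for the coefficient of $u^k$, and we put $\la F\ra=[u^0]F$ and $\dot F=u\,dF/du$. Set
\[
X=\sum_{a\ne0}y_au^a,\qquad Y=\ddot X,\qquad
\tX=u^{-1}+\sum_{m\ge1}\ty_mu^m,\qquad \tY=\ddot{\tX},
\]
where the $\ty_m$ are determined recursively by
\begin{equation}\label{moments}
\la\tX^k\ra=\la X^k\ra\qquad(k\ge0).
\end{equation}
If $F(X)$ is a polynomial in $X,\dot X,\ddot X,\dots$ with coefficients independent of $u$, we put
\[
\La F(X)\Ra=\la F(X)\ra-\la F(\tX)\ra .
\]
Let $v=x^{-1}+\cdots$ be the series in $x^{-1}$ with $\tX(v)=x$, and let $\Phi_h(x)$ be the polynomial part of $\tY(v)^h$. Finally put $r_e=\sum_{k\ge0}x^{-k-1}[u^e]X^k$, define $\tilde r_e$ in the same way from $\tX$, and set
\[
T=-\La\dot Y^2Y^{g-3}\Ra,\qquad
\Sigma(x)=\sum_{e>0}e\,(r_er_{-e}-\tilde r_e\tilde r_{-e}).
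\]

\begin{theorem}\label{main}
Let $\cA=A\lambda-\sum_{j=0}^{\lfloor g/2\rfloor}B_j\delta_j$, where
\begin{align*}
A&=\frac{3g-1}2\,T,\\
B_0&=\frac{2g-1}{12}\,T+\frac1{12}\La Y^{g-1}\Ra-[x^{-1}]\,\dot{\tX}(v)\,\tY(v)^{g-1}\,\Sigma(x),\\
B_j&=\frac{j(g-j)}2\,T+\La\Phi_j'(X)\,Y^{g-j}+\Phi_{g-j}'(X)\,Y^j\Ra\qquad(j\ge1).
\end{align*}
Let $\cA_{\mu,\nu}$ be the coefficient of $\prod y_{\mu_i}\prod y_{-\nu_i}$ in $\cA$. Then $D_{\mu,\nu}$ is a divisor and
\[
\varepsilon_{\mu,\nu}\,[D_{\mu,\nu}]=\sum_c\Mob(c)\,\cA_{\mu/c,\,\nu/c},
\]
where $c$ runs over the common divisors of all parts of $\mu$ and $\nu$, and $\Mob$ is the M\"obius function.
\end{theorem}

With only one special fibre the formula becomes much simpler. Put
\[
X_0=u^{-1}+\sum_{m\ge1}y_mu^m,\qquad Y_0=\ddot X_0,\qquad
c_{h,k}=-\la\dot X_0X_0^{-k-1}Y_0^h\ra .
\]

\begin{theorem}\label{one}
Let $\mu=(m_1,\dots,m_n)\ne(1^d)$ be a partition of $d$ with $d+n=g$, and put
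\[
q=\sum m_i(m_i+1),\qquad
N=\frac{(g-1)!}{d!\,|\Aut\mu|}\,\prod m_i^2\,\sum\Bigl(m_i-\frac1{m_i}\Bigr).
\]
The divisor $D_\mu=D_{\mu,(2,1^{d-2})}$ is irreducible, and
\begin{multline*}
\varepsilon_\mu[D_\mu]=\frac{qN}{2(g-1)(g-2)}
\Bigl((3g-1)\lambda-\frac{2g-1}6\delta_0-\sum_{j\ge1}j(g-j)\delta_j\Bigr)\\
-\frac N{12}\delta_0-\sum_{j\ge1}\gamma_j\delta_j .
\end{multline*}
Here $\varepsilon_\mu=3g-1$ if $\mu=(2,1^{d-2})$ and $\varepsilon_\mu=1$ otherwise, and $\gamma_j$ is the coefficient of $\prod y_{m_i}$ in $\sum_{k=1}^jk\,c_{j,k}\,c_{g-j,-k}$. We have $\gamma_1=N$ and $\gamma_j\ge0$.
\end{theorem}

The main theorem of \cite{GK} is the case $\mu=(2,2,1^{k-3})$. The slope of a class $a\lambda-\sum b_j\delta_j$ is $a/\min b_j$.

\begin{corollary}\label{slope}
The slope of $D_\mu$ equals
\[
\frac{6(3g-1)\,q}{(2g-1)\,q+(g-1)(g-2)} .
\]
It is at least $6+12/(g+1)$, with equality only for $\mu=(2,1^{d-2})$, and at most $3g(3g-1)/(g^2-1)$, with equality only for $\mu=(g-1)$. For even $g\ge6$ the divisor $D_2$ is the unique $D_\mu$ of smallest slope.
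\end{corollary}

To pass from Hurwitz spaces to their images we use the following result, which holds in any codimension and allows many special fibres.

\begin{theorem}\label{unique}
Let $H_1,H_2$ be irreducible components, possibly equal, of Hurwitz spaces of indecomposable covers of genus $g$, each with a fixed degree and fixed ramification profiles. Assume that each has at most $3g-1$ branch points, of which at least $2g-1$ are simple. Assume that their images in $M_g$ have the same closure $Z$. Then on a general curve of $Z$ any two maps $f_1\in H_1$ and $f_2\in H_2$ differ by an automorphism of $\PP^1$.
\end{theorem}

Uniqueness of the cover was proved for simple covers by Arbarello and Cornalba \cite{AC}, and for the types $(3,1^{k-2})$ and $(2,2,1^{k-3})$ in \cite[\S7]{GK}. For generic finiteness when each fibre has one ramification point see \cite{KT}. We do not calculate classes for three or more non-simple fibres.

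Theorem \ref{main} is proved with the test curves of \cite{HM}. The main difficulty is that $\sum a_ip_i$ is principal for trivial reasons on many diagonals of $C^n$. We show that the substitution $X\mapsto\tX$ accounts for all these diagonals at once.

\section{The Hurwitz Space}\label{sec:hurwitz}

The deformation space of a non-constant map $f:C\to\PP^1$ is the product of the deformation spaces $z^e+t_{e-2}z^{e-2}+\dots+t_0$ of its germs at the ramification points. Suppose that we prescribe the multiplicities in one or two fibres, and possibly the local degree at one more marked point. We then get a smooth moduli space, whose general member has only simple branch points apart from the marked values. Its dimension is the number of branch points and marked values of that member, minus $3$. If this equals the dimension of the moduli space of (pointed) curves, then by generic smoothness the fibre over a general (pointed) curve is finite and reduced, and it consists of general members.

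A \emph{weight vector} is a tuple $a=(a_1,\dots,a_n)$ of non-zero integers with sum $0$. Let $H_{h,a}\subset M_{h,n}$ be the locus where $\sum a_ip_i=\dv f$ for some $f$. As $d\log f$ has $2h-2+n$ zeros,
\begin{equation}\label{dim1}
\dim H_{h,a}=2h-3+n .
\end{equation}
If we add a point $o\notin\{p_i\}$ at which $f$ has local degree $E\ge1$, the dimension is
\begin{equation}\label{dim2}
2h-1+n-E .
\end{equation}
We shall use the following observation several times.

\begin{itemize}
\item[$(*)$] If all negative weights equal $-1$, then replacing $f$ by $f/(1+cf)$ moves the poles and preserves the curve, the zeros and all local degrees. So such a divisor is never isolated on a given curve.
\end{itemize}

In generating functions an ordered configuration with weights $a_1,\dots,a_n$ is counted with $\prod y_{a_i}/n!$. Equivalently, a divisor $\sum a_ip_i$ with distinct $p_i$ is counted with $\prod y_{a_i}$.

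For $n=g-1$ let $\bH_a$ be the stack of admissible covers \cite{HM} of genus $g$ with marked zeros and poles $p_i$ of orders $a_i$ and with $3g-3$ ordered simple branch points. Let $\pi:\bH_a\to\bM_g$ be the stabilization of the source, and put
\[
\cD=\frac1{(g-1)!\,(3g-3)!}\sum_a\pi_*[\bH_a]\prod y_{a_i}.
\]
We write $\cD_{\mu,\nu}$ for its coefficients. Our aim is to prove that $\cD=\cA$.

\section{The Degree of $\pi$}

\begin{proof}[Proof of Theorem \ref{unique}]
We have $\dim Z\le3g-4$. Choose a smooth variety $U$, \'etale over a dense open substack of $Z$, and a nowhere vanishing section of the conormal bundle on $U$. This section is a family of quadratic differentials. We may assume that their zeros form at most $4g-4$ disjoint sections of the universal curve over $U$. Let $C$ be a fibre.

Let $r\in C$ be the ramification point over a simple branch point of $f_i$. Moving this branch point and fixing the others gives a family $(C_t,f_{i,t},r_t)$ over a disc, which maps to $U$. Let $\xi_i$ be the meromorphic lift of $\partial_t$ to the total space with $\xi_if_i=0$. It is holomorphic away from $r_t$. Near $r_t$ we have $f_i=z^2+t$ and $\xi_i=\partial_t-(2z)^{-1}\partial_z$. Since $H^0(T_{C_t}(r_t))=0$, the Kodaira--Spencer class is non-zero and spans the line of Schiffer variations
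\[
H^0(T_{C_t}(r_t)|_{r_t})\subset H^1(T_{C_t}).
\]
The annihilator of this line is $H^0(2K_{C_t}-r_t)$. Hence $r_t$ lies on one of our sections, and the disc is an integral curve of the line field given by the Schiffer variations along that section.

As $2(2g-1)>4g-4$, we can choose the same point $r$ for $f_1$ and $f_2$. By uniqueness of integral curves the two families $(C_t,r_t)$ agree after a change of parameter. The two lifts $\xi_1,\xi_2$ of $\partial_t$ then differ by a section of $T_{C_t}(r_t)$, so they are equal. Their flow preserves both $f_1$ and $f_2$. Therefore the image $\Gamma$ of
\[
(f_{1,t},f_{2,t}):C_t\to\PP^1\times\PP^1
\]
does not depend on $t$. The family $C_t$ is not isotrivial, so $C\to\Gamma$ has degree $>1$. Since $f_1$ and $f_2$ are indecomposable, both projections $\Gamma\to\PP^1$ have degree $1$.
\end{proof}

\begin{corollary}\label{reduced}
Each $D_{\mu,\nu}$ is a divisor, and
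$\cD_{\mu,\nu}=\sum_c\varepsilon_{\mu/c,\nu/c}[D_{\mu/c,\nu/c}]$.
Here $c$ runs over the common divisors of all parts, and a term is zero if one of its partitions consists of ones.
\end{corollary}

\begin{proof}
Suppose that a general member $f$ of a component of $H_{g,a}$ factors as $R\circ f_0$ with both degrees $>1$. A branch point of $R$ is not simple for $f$. So $R$ is branched only over $0$ and $\infty$, and $R=z^c$. Conversely, the largest $c$ such that $\sum(a_i/c)p_i$ is principal is locally constant on $H_{g,a}$. Thus $H_{g,a}$ is the disjoint union over $c$ of the indecomposable components of $H_{g,a/c}$.

If one of the two partitions consists of ones, these components are contracted by $(*)$, applied to $f$ or $1/f$. Otherwise Theorem \ref{unique} applies, because $3g-3\ge2g-1$. It shows that a general curve of the image carries exactly one such pencil, hence exactly $\varepsilon_{\mu/c,\nu/c}$ such principal divisors. In particular the image has dimension $3g-4$.

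It remains to see that $D_{\mu,\nu}$ is not empty. Take the monodromy of a general function $\prod(z-p_i)^{a_i}$ on $\PP^1$, and let $\sigma$ be the monodromy around $0$. Adjoin $2g$ copies of a transposition $(i,\sigma(i))$. The resulting function on a curve of genus $g$ is not a proper power.
\end{proof}

\section{The Contribution of the Diagonals}

Let $\mathcal C\to B$ be a family of smooth curves of genus $h\ge0$ over a smooth base, let $W=\mathcal C^n_B$, and fix a weight vector $a$. Let $\cP$ be the bundle on $W$ of polar parts of sections of $K(\sum p_i)$. It has rank $n$ and a canonical section
\[
\rho=\sum a_i\frac{dz}{z-p_i}.
\]
The zero scheme $Z$ of $\rho$ is supported where the divisor $\sum a_ip_i$ is zero.

A partition $\cK$ of $\{1,\dots,n\}$ defines a diagonal $\Delta_\cK\subset W$. We call $\cK$ \emph{balanced} if the weights in each block add up to $0$. Then $Z$ is, as a set, the union of the balanced diagonals. Let $V_\cK\subset\cP|_{\Delta_\cK}$ be the subbundle of derivatives of polar parts of sections of $\mathcal O(\sum_{I\in\cK}(|I|-1)p_I)$. Where the points $p_I$ are distinct it consists of the polar parts without residues. It has the same dimension as $W$.

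For a weight vector of length $m+1$ let $w(a)$ be the number of $p\in\CC^{m+1}$ with
\begin{equation}\label{w}
p_1=0,\qquad \sum a_ip_i^k=0\quad(0<k<m),\qquad \sum a_ip_i^m=1 .
\end{equation}
By the Vandermonde determinant the $p_i$ of a solution are distinct, and all solutions are isolated and reduced. The equations say that $\prod(z-p_i)^{a_i}$ has local degree $m$ at $\infty$, and they normalize the coordinate up to an $m$-th root of unity. So $w(a)/m$ is the number of such functions with marked zeros and poles, up to affine changes of $z$. These numbers count weighted plane trees \cite{Ko} and differentials with given residues \cite{GT,CP}. We do not need the known formulas for them.

\begin{lemma}\label{cone}
The normal cone of $Z$ in $W$ has cycle $\sum_\cK\prod_{I\in\cK}w(a_I)\,[V_\cK]$, the sum being over the balanced partitions.
\end{lemma}

\begin{proof}
The cone is the flat limit for $t\to0$ of the graphs of $\rho/t$ in $\cP$, see \cite[Remark 5.1.1]{Fu}. Near a point of $Z$ the residues of $\rho/t$ in each cluster of points add up to zero. So every limit has zero residues, and the cone is supported on the union of the balanced $V_\cK$. Near a general point of $\Delta_\cK$ the family of graphs is a product over the blocks. It therefore suffices to find the multiplicity for a single block, say of size $m+1$.

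In a local coordinate let $c_k(\varrho)$ be the sum of the residues of $z^k\varrho$. Then $c_0,\dots,c_m$ are linear coordinates on the fibres of $\cP$. Consider the slice
\[
p_1=0,\qquad c_1=\dots=c_{m-1}=0,\qquad c_m=1
\]
over a point of $B$. It meets $V_\cK$ transversally in one point. It misses $V_{\cK'}$ if $\cK'$ is finer, because a non-zero rational function of degree $<m$ cannot vanish to order $m$ at $\infty$. By homogeneity it meets the graph of $\rho/t$ transversally in $w(a)$ points, all of which tend to the point on $V_\cK$.
\end{proof}

Now let $E\ge1$, and if $E>1$ let $o$ be a section of $\mathcal C\to B$. Let $J$ be the bundle on $W$ with fibres $K(\sum p_i)|_{(E-1)o}$. Let $S\subset W$ be the subscheme where $\sum a_ip_i=\dv f$ and $d\log f$ has zero image in $J$. Constant functions are allowed, so $Z\subset S$.

The zero section of the relative Jacobian pulls back to $\theta^h/h!$, where
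\[
\theta=\tfrac12\sum a_i^2K_i-\sum_{i<l}a_ia_l\Delta_{il},
\]
see \cite{Ha}. So the class $(\theta^h/h!)\,c_{E-1}(J)$ is localized on $S$.

\begin{lemma}\label{excess}
Assume that at no point of $Z$ the space $H^0(K+\sum p_i-(E-1)o)$ contains a non-zero exact differential. Then the set $Z$ is open and closed in $S$. Its contribution to the localized class is
\[
\sum_{\cK\ \mathrm{balanced}}\ \prod_{I\in\cK}w(a_I)\;\alpha_\cK ,
\]
with classes $\alpha_\cK$ on $\Delta_\cK$ that do not depend on $a$. The same holds on any open subset of $W$ where the assumption is satisfied.
\end{lemma}

\begin{proof}
Let $W'\to W$ be the affine bundle of differentials $\omega$ with polar part $\rho$. The pair $(\mathcal O(\sum a_ip_i),d+\omega)$ is a line bundle with a holomorphic connection. We identify $S$ with the subscheme of $W'$ where this pair is trivial and $\omega$ maps to zero in $J$. The localized class is the refined pull-back of the corresponding zero section. Its normal bundle $\mathcal N=H^1_{dR}\oplus J$ is independent of $a$.

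The scheme $Z$ is identified with $\{\omega=0\}$. Its normal cone in $W'$ consists of the differentials whose polar part lies in the cone of Lemma \ref{cone}. Near a point of $Z$ the ideal of $S$ is generated by linear forms in $\omega$, namely its $2h$ periods and its image in $J$. A common zero of these forms on the normal cone is an exact differential as in the statement, so it is zero.

Hence the ideals of $S$ and $Z$ have the same pull-back to the blow-up of $Z$, in a neighbourhood of the exceptional divisor. So near $Z$ the two schemes have the same support and the same Segre class. By \cite[Prop.\ 6.1]{Fu} the contribution is the part of $c(\mathcal N)\cap s(Z,W')$ of the expected dimension, and this is linear in the cycle of the cone.
\end{proof}

\section{Counting Functions on a General Curve}

Write $\partial_e=\partial/\partial y_e$. For a Laurent series $F(u)$ let $F_+(x)$ be the polynomial part of $F(v)$, so that $F-F_+(\tX)=O(u)$. For every polynomial $\phi$ we have
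\begin{equation}\label{formal}
\La\phi(X)\Ra=0,\qquad
\la F\,\partial_e\tX\ra=\la u^eF_+(X)\ra,\qquad
[x^{-1}]F(v)=-\la\dot{\tX}F\ra .
\end{equation}
The first identity is \eqref{moments}. The second follows by differentiating \eqref{moments}, since $\partial_e\tX=O(u)$. The third is a change of variable in a residue. For $h\ge2$ we put
\[
Q_h=h\dot YY^{h-2},\qquad \tilde Q_h=h\dot{\tY}\tY^{h-2},\qquad \Psi_h=(\dot{\tilde Q}_h)_+ .
\]

Let $(C,o)$ be a general pointed curve of genus $h\ge1$. We need the generating functions of the following finite sets. The points $p_i$ are always distinct, and different from $o$ when $o$ occurs.
\begin{itemize}
\item $R_h$, for $h\ge2$, counts principal divisors $\sum_{i=1}^ha_ip_i$.
\item $R_{h,e}$, for $e\ne0$, counts divisors $\sum_{i=1}^ha_ip_i$ with $\sum a_ip_i+eo$ principal.
\item $N_{h,E}$ counts divisors $\dv f$ with $h+E-1$ points such that $f$ has local degree $E$ at $o$.
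\item $N^*_{h,E}$, for $h\ge2$, counts pairs $(o,\dv f)$ with $o$ variable, where $\dv f$ has $h+E-2$ points and $f$ has local degree $E$ at $o$.
\end{itemize}
Put $N_h(u)=\sum_{E\ge1}N_{h,E}u^E$ and define $N_h^*(u)$ likewise.

\begin{proposition}\label{counts}
We have
\begin{gather*}
R_h=\La Y^h\Ra,\qquad \partial_eR_h=(h-1)\la u^e(\dot Q_h-\Psi_h(X))\ra,\\
R_{h,e}=\la u^e(Y^h-\Phi_h(X))\ra,
\end{gather*}
and for every polynomial $\phi$
\begin{align*}
[x^{-1}]\,\phi(x)N_h(v)&=\La\phi(X)Y^h\Ra,\\
[x^{-1}]\,\phi(x)N^*_h(v)&=(h-1)\La\phi'(X)(2Y^h-\dot XQ_h)\Ra .
\end{align*}
\end{proposition}

For the proof we study the scheme $S$ in five situations. The last one will give the coefficient of $\lambda$.
\begin{enumerate}
\item[(a)] $C$ is general of genus $h\ge2$, with $n=h$ and $E=1$.
\item[(b)] $C$ is general of genus $h\geq1$, with $n=h+1$ and $E=1$. The point $p_n$ has weight $e$ and is placed at a general point $o$. That is, we take the degree of the localized class over the last factor of $C^n$.
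\item[(c)] $(C,o)$ is general of genus $h\ge0$, with $n=h+E-1$.
\item[(d)] $B=C$ is general of genus $h\ge2$ and $o$ is the diagonal, with $n=h+E-2$.
\item[(e)] $B$ is $M_g$ minus a suitable closed set of codimension $\ge2$, with $n=g-1$ and $E=1$.
\end{enumerate}

The assumption of Lemma \ref{excess} holds in each case. Indeed, let $dF$ violate it. Count the branch points of $F$, together with $\infty$ and with $F(o)$ when $o$ occurs. The degree of $K+\sum p_i-(E-1)o$ shows that there are at most
\[
3h-1,\qquad3h,\qquad3h,\qquad3h-1,\qquad3g-2
\]
such values. Here we use that in (b) the point $o$ is either a pole of $F$ or a zero of the section $dF$. Each number is one too few for a general (pointed) curve, or in (e) for a divisor in $M_g$. For $h=0$ the line bundle has negative degree, so the assumption holds and moreover $S=Z$ as sets.

Next we describe $S\setminus Z$. In (a) and (b) formula \eqref{dim1} excludes coincident points, so $S\setminus Z$ is the reduced set that we want to count. In (e) it shows that the components of $S\setminus Z$ of dimension $3g-4$ are those of $H_{g,a}$, with multiplicity one, and that there are none of larger dimension.

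In (c) let $I=\{i:p_i=o\}$, and let $n'\le n-|I|$ be the number of zeros and poles of $f$ other than $o$. If $o$ were a zero or a pole, the condition in $J$ would give $|I|\ge E$, so $n'\le h-1$, contrary to \eqref{dim1}. Hence $\sum_Ia_i=0$, and the local degree $E'$ of $f$ at $o$ satisfies $E'\ge E-|I|$. By \eqref{dim2},
\[
n'\ge h+E'-1\ge n-|I| ,
\]
so equality holds throughout. Thus $S\setminus Z$ is finite. Its points arise from the solutions counted by $N_{h,E'}$ by placing $E-E'$ further points of total weight $0$ at $o$. The same argument applies in (d), with $N^*_{h,E'}$.

Let $G(X)$ be the generating function of the degrees of $(\theta^h/h!)\,c_{E-1}(J)$. In (b) we call it $G_e(X)$, and in (e) we take the push-forwards to $B$ in place of the degrees.

\begin{lemma}\label{subtract}
The contribution of $S\setminus Z$ is $G(X)-G(\tX)$ in the cases \textup{(a), (c), (d), (e)}. In case \textup{(b)} it is $G_e(X)-\sum_{m\ge1}G_m(\tX)\,\partial_e\ty_m$. Moreover $\ty_m$ is the generating function of the numbers $w(a)$ for $a$ of length $m+1$.
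\end{lemma}

\begin{proof}
Let $\hat y_m$ be the latter generating function and put $\hat X=u^{-1}+\sum\hat y_mu^m$. By Lemma \ref{excess} the contribution of $Z$ is a polynomial $F(\hat y_1,\hat y_2,\dots)$. In (b) it has the form $\sum_mF_m(\hat y)\,\partial_e\hat y_m$, where $m+1$ is the size of the block containing $n$, and the $F_m$ do not depend on $e$.

To find these polynomials we specialize to $X=X_0$, and in (b) to $e>0$. Then $S\setminus Z$ contributes nothing, by $(*)$. Also $\hat y_m=y_m$. Indeed, a solution of \eqref{w} gives a function of degree $\ge m$, so it has $m$ simple poles and one zero of order $m$. This function is unique, and there are $m!$ ways to order its poles. It follows that $F(y)=G(X_0)$ and $F_m(y)=G_m(X_0)$.

This proves the lemma with $\hat X$ in place of $\tX$. Finally take case (c) with $h=0$. There $G(X)=\la X^n\ra$ and $S\setminus Z$ is empty. So $\hat X$ satisfies \eqref{moments} and equals $\tX$.
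\end{proof}

\begin{lemma}\label{mult}
In the cases \textup{(c)} and \textup{(d)} a point of $S\setminus Z$ has multiplicity
\[
\sum_{\cK}\frac{E'\,(E-1)!}{(E-|\cK|)!}\prod_{I'\in\cK}w(a_{I'}),
\]
where $\cK$ runs over the balanced partitions of $I$. The generating function of these numbers is $[x^{-E}]v^{E'}$.
\end{lemma}

\begin{proof}
Let $z$ be a coordinate centred at $o$. Near our point, on the locus where the divisor is principal, write
\[
d\log f=\rho_I+\bigl(b(z)+z^{E'-1}U(z)\bigr)dz,\qquad
\rho_I=\sum_{i\in I}\frac{a_i\,dz}{z-p_i}.
\]
Here $b$ is a polynomial of degree $<E'-1$, and $U(0)=c\ne0$ at our point. The underlying solution with local degree $E'$ is reduced. So the $p_i$ with $i\in I$ and the coefficients of $b$ are local coordinates on this locus. The equations of $S$ are
\[
\prod_{i\in I}(z-p_i)\cdot d\log f\equiv0\pmod{z^{E-1}}.
\]
Multiply $z$ and the $p_i$ by $t$, and the coefficient of $z^k$ in $b$ by $t^{E'-1-k}$. The equations keep their shape, with $\rho_I$ replaced by $t^{-E'}\rho_I$ and with $U$ tending to $c$ as $t\to0$. The graph of $t^{-E'}\rho_I$ tends to the cone of Lemma \ref{cone}.

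Consider a component $V_\cK\times\{b\}$ of the limit, with blocks of sizes $k_1,\dots,k_\ell$ at points $p_1,\dots,p_\ell$. There the limiting differential is $dF$, where
\[
F=\frac{P(z)}{\prod(z-p_\alpha)^{k_\alpha-1}},\qquad
F'=\frac{\Theta(z)}{\prod(z-p_\alpha)^{k_\alpha}} .
\]
The polynomials $P$ and $\Theta$ have degrees $E-\ell$ and $E-1$ and fixed leading coefficients, and $F$ is taken modulo constants. The equations are $\Theta=cz^{E-1}$.

Their only solution is the origin. For suppose that some $p_\alpha\ne0$. Then $F$ has local degree $E'+\sum_{p_\alpha\ne0}k_\alpha$ at $0$, whereas its total degree is at most $E'+\sum_{p_\alpha\ne0}(k_\alpha-1)$.

The equations are weighted homogeneous of weights $1,\dots,E-1$. The $p_\alpha$ have weight $1$, and the remaining unknowns have weights $1,\dots,E-\ell$ with $E'$ omitted. So the origin has multiplicity $E'(E-1)!/(E-\ell)!$ on this component. Our point is isolated in $S$, so for small $t\ne0$ the rescaled equations have no other solution near the origin. Conservation of number gives the first assertion.

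By Lemma \ref{subtract} the generating function is
\[
\frac{E'}E\,[u^{E-E'}]\Bigl(1+\sum\ty_mu^{m+1}\Bigr)^E .
\]
By Lagrange inversion this equals $[x^{-E}]v^{E'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counts}]
It remains to calculate $G$, which we do as in \cite[Ch.\ VIII]{ACGH}. Let $\eta_i$ be the class of a point on the $i$-th factor of $C^n$ and put $\eta=\sum\eta_i$. A symplectic basis $\beta^s,\bar\beta^s$ of $H^1(C)$ gives
\[
\theta=\sum_{s=1}^h\theta_s,\qquad
\theta_s=\Bigl(\sum_ia_i\beta^s_i\Bigr)\Bigl(\sum_ia_i\bar\beta^s_i\Bigr),\qquad
\frac{\theta^h}{h!}=\prod_s\theta_s .
\]
Let $\vartheta=\sum\vartheta_s$ be the class obtained by replacing all $a_i$ by $1$ in $\theta_s$. In a product of top degree an odd class can only pair with one of the same index $s$. So we may replace $\theta_s$ by $\sum a_i^2\eta_i$, and $\theta_s\vartheta_s$ by $\sum_{i<l}(a_i-a_l)^2\eta_i\eta_l$. Hence the degrees of $\eta^k\theta^h/h!$ and $\eta^k\vartheta\,\theta^h/h!$ have generating functions
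\[
\la X^kY^h\ra\qquad\text{and}\qquad h\la X^kY^{h-1}(XY-\dot X^2)\ra .
\]
In the same way $G_e=\la u^eY^h\ra$. The formulas for $R_h$, $\partial_eR_h$ and $R_{h,e}$ now follow from Lemma \ref{subtract} and \eqref{formal}.

Put $k=E-1$ and $\phi=x^k$. In (c) we have $c_k(J)=\eta^k$, so $G=\la\phi(X)Y^h\ra$. In (d) we have $c_k(J)=\prod_{i=1}^k(iK_o+\sum_l\Delta_{ol})$. The K\"unneth decomposition is $\sum_l\Delta_{ol}=n\eta_o+\eta+\gamma$, with $\gamma^2=-2\eta_o\vartheta$. Integrating $c_k(J)$ over $o$ gives
\[
k(hk+2h-2)\,\eta^{k-1}-k(k-1)\,\vartheta\,\eta^{k-2}.
\]
Therefore
\[
G=(3h-2)\la\phi'(X)Y^h\ra+h\la\phi''(X)\dot X^2Y^{h-1}\ra
=(h-1)\la\phi'(X)(2Y^h-\dot XQ_h)\ra ,
\]
by integration by parts. Lemmas \ref{subtract} and \ref{mult} give the last two formulas.
\end{proof}

We also need counts with a single special fibre. Let $P_{h,E}$ count the pencils on a general $(C,o)$ with a fibre $Eo+\sum m_\alpha p_\alpha$, where $E+\sum(m_\alpha+1)=h+1$. Pencils are base point free and are counted with $\prod y_{m_\alpha}$. For $h\ge2$ let $P^*_{h,E}$ be the corresponding count with $o$ variable, where now $E+\sum(m_\alpha+1)=h$. A tilde denotes the substitution $y_m\mapsto\ty_m$.

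\begin{lemma}\label{special}
Let $X=X_0+\epsilon u^{-2}$ with $\epsilon^2=0$. Then
\begin{equation}\label{spec}
\La\phi(X)Y^h\Ra=-(3h-1)\epsilon\la\dot X_0\phi(X_0)Y_0^h\ra,\qquad
T=(3g-2)\epsilon\la\dot X_0\dot Y_0^2Y_0^{g-3}\ra .
\end{equation}
For general $X$ and any series $F=\sum_{E\ge1}F_Eu^E$ we have
\begin{align*}
\sum F_E\tilde P_{h,E}&=[x^{-1}]\,\Phi_h(x)F(v),\\
\sum F_E\tilde P^*_{h,E}&=(h-1)[x^{-1}]\,(2\Phi_h'(x)+\Psi_h(x))F(v).
\end{align*}
\end{lemma}

\begin{proof}
We have $X_0\dot X_0=-u^{-2}+O(u)$ and $\la X_0^k\dot X_0\ra=0$ for $k\geq0$. Therefore
\[
\tX=X+\epsilon X\dot X,\qquad
\tY=Y+\epsilon(X\dot Y+3\dot XY),\qquad
\dot{\tY}=\dot Y+\epsilon(X\ddot Y+4\dot X\dot Y+3Y^2).
\]
Substituting these and integrating by parts gives \eqref{spec}. The same substitution gives
\[
Y^h-\Phi_h(X)=-3h\epsilon\dot X_0Y_0^h+O(1),
\]
since $\tY^h-\Phi_h(\tX)=O(u)$. So $R_{h,E}=-3h\epsilon\la u^E\dot X_0Y_0^h\ra$ for $E>0$.

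A pencil counted by $P_{h,E}$ has $3h$ simple branch points outside the special fibre, and one counted by $P^*_{h,E}$ has $3h-1$. Any of them can be taken as the fibre of poles. Comparing with the coefficients of $\epsilon$ in $R_{h,E}$ and $R_h$ we get
\[
P_{h,E}=-\la u^E\dot X_0Y_0^h\ra,\qquad P^*_{h,E}=-\partial_E\la\dot X_0Y_0^h\ra .
\]
Integration by parts turns the second formula into
\[
\tilde P^*_{h,E}=-(h-1)\bigl\la u^E\bigl(2h\tY^{h-1}\dot{\tY}+\dot{\tX}\dot{\tilde Q}_h\bigr)\bigr\ra .
\]
Now apply the last identity of \eqref{formal}. As $F(v)=O(x^{-1})$, only the polynomial part of the other factor contributes.
\end{proof}

\section{Rigid Covers of Genus One}

For $E\ge2$ let $L_E$ be the generating function of the connected covers of genus $1$ that are branched only over $0,1,\infty$ and have an $E$-cycle as monodromy over $1$. Each cover is weighted by $1/|\Aut|$. It has $E-1$ zeros and poles. Put $L(u)=\sum L_Eu^E$.

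\begin{proposition}\label{genusone}
We have
\[
L(v)=\frac1{24}\La Y(x-X)^{-2}\Ra+\frac12\,\dot{\tX}(v)\,\Sigma(x).
\]
\end{proposition}

\begin{proof}
Let $\EE$ be the normalized average over all partitions $\kappa$ with weight $s_\kappa\bar s_\kappa$. Here $s_\kappa$ and $\bar s_\kappa$ are the Schur functions with power sums $y_m/\hbar$ and $y_{-m}/\hbar$. Let $f_E(\kappa)$ be the scalar by which the sum of all $E$-cycles acts in the representation $\kappa$. By the character formula for Hurwitz numbers, $L_E$ is the coefficient of $\hbar^2$ in $\hbar^{E+1}\EE f_E$.

Put $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\mathbf e(z)=\sum_{i\ge1}e^{z(\kappa_i-i+1/2)}$. Frobenius's formula \cite[I.7, Ex.\ 7]{Ma} reads
\[
f_E=-E^{-2}[x^{-1}]\ x(x-1)\cdots(x-E+1)\prod_{i=1}^{|\kappa|}\frac{x-E-l_i}{x-l_i},
\qquad l_i=\kappa_i+|\kappa|-i .
\]
After replacing $x$ by $x/\hbar+|\kappa|+(E-1)/2$ it becomes
\begin{equation}\label{frob}
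\hbar^{E+1}f_E=-E^{-2}[x^{-1}]\,e^U,\qquad
U=\bigl(\varsigma(E\hbar z)\,\mathbf e(\hbar z)\bigr)\big|_{z=-\partial_x}\log x .
\end{equation}

We use the operators $\mathcal E_r(z)$ of Okounkov and Pandharipande \cite[\S2]{OP}. The operator $\mathcal E_0(z)$ has eigenvalues $\mathbf e(z)$ and acts on the vacuum by $1/\varsigma(z)$. For $r>0$ the operator $\mathcal E_r$ kills the vacuum and has adjoint $\mathcal E_{-r}$. Moreover
\[
[\mathcal E_r(z),\mathcal E_s(z')]=\varsigma(rz'-sz)\,\mathcal E_{r+s}(z+z').
\]
The Schur functions are produced from the vacuum by exponentials of the $\mathcal E_r(0)$, $r\neq0$. Conjugating by these exponentials shows that $\EE\prod_i\mathbf e(\hbar z_i)$ is the vacuum expectation of the product of the operators
\[
\sum_r\mathcal E_r(\hbar z_i)\,[u^r]\exp\Bigl(\sum_a\frac{\varsigma(a\hbar z_i)}{a\hbar}\,y_au^a\Bigr).
\]
The exponential is $e^{z_iX}(1+\hbar^2z_i^3Y/24+O(\hbar^4))$.

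A connected expectation of $k$ operators is evaluated by $k-1$ commutators, so it is $O(\hbar^{k-2})$. That of $\mathcal E_r\mathcal E_{-r}$ is $r+O(\hbar^2)$ for $r>0$, and it is $0$ for $r\le0$. So the $k$-th cumulant of $U$ is $O(\hbar^{2k-2})$. With $\ell=\log(x-X)$ we find, modulo $\hbar^4$,
\[
\EE U=E\la\ell\ra+\frac{E\hbar^2}{24}\bigl((E^2-1)\partial_x^2\la\ell\ra-\partial_x^3\la Y\ell\ra\bigr),\qquad
\operatorname{Var}U=E^2\hbar^2\sum_{e>0}e\,r_er_{-e},
\]
and $\EE e^U=\exp(\EE U+\frac12\operatorname{Var}U)$. By \eqref{formal} the series $\la\ell\ra$ is the same for $X$ and $\tX$, and it equals $-\log v$.

For $\tX$ in place of $X$ the count $L_E$ vanishes, because a connected cover with two branch points is rational. Subtracting the two instances of \eqref{frob} gives
\[
L_E=[x^{-1}]\,v^{-E}\Bigl(\frac1{24E}\,\partial_x^3\La Y\ell\Ra-\frac12\Sigma(x)\Bigr).
\]
By \eqref{formal} this is the coefficient of $v^E$ in the asserted expression. That expression is $O(v^3)$, so no other powers of $v$ occur in it.
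\end{proof}

\section{Boundary Divisors meeting the Test Curves}

Let $g=h+j$ with $h,j\ge1$, and fix a general pointed curve $(C_2,o)$ of genus $j$. For $h\ge2$ let $\Gamma_h$ be the family obtained by attaching $C_2$ at a moving point of a general curve $C_1$ of genus $h$. Let $\Gamma_1$ be the family over $\bM_{1,1}$ obtained by attaching $C_2$ to a varying elliptic tail $C_1$. For a class $D=a\lambda-\sum b_i\delta_i$, with $b_i=b_{g-i}$, one has
\begin{equation}\label{test}
\Gamma_h\cdot D=(2h-2)\,b_j\quad(h\ge2),\qquad
\Gamma_1\cdot D=\frac{a-12b_0+b_1}{24}.
\end{equation}

\begin{proposition}\label{boundary}
We have $\Gamma_1\cdot\cD=\sum_EL_E\tilde P_{g-1,E}$, and for $h\ge2$
\[
\Gamma_h\cdot\cD=\sum_{e\ne0}\partial_eR_h\,R_{j,-e}
+\sum_{E\ge1}N^*_{h,E}\tilde P_{j,E}+\sum_{E\ge1}\tilde P^*_{h,E}N_{j,E}.
\]
\end{proposition}

\begin{proof}
The curve $\Gamma_h$ is a general fibre of the projection of $\bM_{h,1}\times\bM_{j,1}$ to a base of dimension $3g-5$. This base is $\bM_h\times\bM_{j,1}$ if $h\geq2$, and $\bM_{g-1,1}$ if $h=1$. The pull-back of $[\bH_a]$ by the gluing map is a combination of boundary divisors of $\bH_a$, and we need its degree over the base. Only the divisors that are generically finite over the base contribute.

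So we consider admissible covers of a curve $\PP_1\cup\PP_2$ with one node, whose sources have smooth components. They must be \emph{rigid}: they cannot be deformed inside the boundary divisor with $(C_2,o)$ fixed and, if $h\ge2$, with $C_1$ fixed.

Let $m_0,\dots,m_k$ be the local degrees at the nodes of the source. By \cite[\S4]{HM} the deformation space is a smooth factor times $\{t_0^{m_0}=\dots=t_k^{m_k}\}$, where $t_i$ smooths the $i$-th node. We shall see that $C_1$ and $C_2$ meet directly, say in the node with index $0$. The pull-back is then given by $t_0=0$, and the cover contributes
\begin{equation}\label{weight}
m_1\cdots m_k/|\Aut| .
\end{equation}
Here $\Aut$ consists of the automorphisms that are trivial on $C_2$ and, if $h\ge2$, on $C_1$. The orderings of the simple branch points cancel the factor $(3g-3)!$ in $\cD$. Call a component of the source \emph{active} if it is ramified over one of these $3g-3$ points.

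\smallskip
\emph{Case i: $0$ and $\infty$ lie on different components.} An inactive component is a rational tail mapping by $z\mapsto z^m$. If two active components lay over the same $\PP_i$, we could multiply the function on one of them by a constant, contrary to rigidity. So there is exactly one active component on each side. Since the stable model has a separating node, these are $C_1$ and $C_2$, and they meet once.

The node is a zero of one function and a pole of the other, say of orders $e$ on $C_1$ and $-e$ on $C_2$. For $h=1$ the curve $C_1$ has at least two simple branch points, so the cover is not rigid. For $h\ge2$, formula \eqref{dim1} shows that $C_1$ carries at least $h-1$ of the $p_i$ and that $C_2$ carries at least $j$. Here we identify a point on a tail with the point where the tail is attached. Both bounds are equalities, as there are $g-1$ points. Each tail contributes $m/m=1$ to \eqref{weight}. This gives the first sum.

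\smallskip
\emph{Case ii: $0,\infty\in\PP_1$.} Put the node at $1\in\PP_1$ and at $\infty\in\PP_2$. Inactive components over $\PP_2$ are tails of degree $1$. There is exactly one active component $C_0$ over $\PP_2$, since otherwise we could add a constant to the function on one of them. Every component over $\PP_1$ meets $C_0$.

Suppose that $C_0$ is not one of the curves that are held fixed. By rigidity it then has only two simple branch points. By the Riemann--Hurwitz formula it is rational, and it has either degree $3$ and one node, or degree $2$ and two nodes. The stable model is reducible, so $C_0$ has degree $2$ and joins unramified points of $C_1$ and $C_2$. We can then move the node on $C_1$ and rescale the function on $C_1$, contrary to rigidity.

Hence $C_0=C_2$, or $h\ge2$ and $C_0=C_1$. Every cycle in the dual graph would pass through $C_0$, which contains no non-separating node of the stable model. So the graph is a tree. The other curve $C_i$ is therefore smooth, lies over $\PP_1$, and meets $C_0$ in one point, of local degree $E$ say.

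The remaining components over $\PP_1$ are rational tails, and they are inactive by rigidity. A tail attached at a pole of order $m$ of $C_0$ thus carries a set $I$ of $m+1$ marked points of total weight $0$. There are $w(a_I)/m$ such tails, and they have no automorphisms. Together they contribute $w(a_I)$ to \eqref{weight}. By Lemma \ref{subtract}, attaching the tails amounts to the substitution $y_m\mapsto\ty_m$.

Let $h\ge2$. If $C_0=C_2$, generality requires at least $h+E-2$ marked points on $C_1$ and at least $j+1-E$ on the tails. If $C_0=C_1$, it requires at least $j+E-1$ on $C_2$ and at least $h-E$ on the tails. In both cases the bounds add up to $g-1$, so they are equalities. We get the second and the third sum.

If $h=1$, then $C_0=C_2$ and rigidity says that $C_1$ is inactive. This gives $\sum L_E\tilde P_{g-1,E}$.

Conversely, by Section \ref{sec:hurwitz} the functions counted in these sums have only simple branch points apart from the marked values. So they do glue to admissible covers of the kinds described.
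\end{proof}

\section{The Calculation of the Classes}

The next formula is a geometric version of a special case of the height formulas of de Jong \cite{dJ} and Wilms \cite{W}. We include a short proof.

\begin{lemma}\label{hodge}
For $n=g-1$ the push-forward of $\theta^g/g!$ to $M_g$ is
\[
\frac{3g-1}2\,(g-3)!\,\prod a_i^2\,\sum a_i^2\cdot\lambda .
\]
\end{lemma}

\begin{proof}
We have $\theta=-\frac12\mathrm{pr}_*(D^2)$, where $D=\sum a_ip_i$ on the universal curve. Write $D=D'+a_n(p_n-p_1)$, and accordingly $\theta=\theta'+a_n\alpha+a_n^2\beta$. Under the map that forgets $p_n$, the classes $\alpha$, $\beta$ and $\alpha^2$ push forward to $0$, $g$ and $-2\theta'$. So $\theta^k/k!$ pushes forward to
\begin{equation}\label{forget}
a_n^2\,(g-k+1)\,\theta'^{\,k-1}/(k-1)!+O(a_n^3).
\end{equation}
The coefficient of $\lambda$ is a symmetric form of degree $2g$ on the hyperplane $\sum a_i=0$. By \eqref{forget} it is divisible by each $a_i^2$. Hence it is a constant times $\prod a_i^2\sum a_i^2$. For $n=2$ this is clear directly.

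To find the constant, apply \eqref{forget} until two points are left. This produces the factor $(g-3)!$. For the weights $(1,-1)$ we have $\theta=\frac12(K_1+K_2)+\Delta_{12}$, and $\theta^3/3!$ pushes forward to $(12g-4)\kappa_1/48=(3g-1)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cD=a\lambda-\sum b_j\delta_j$. Since $\sum_{i\ne l}a_ia_l=-\sum a_i^2$, Lemma \ref{hodge} says that in case (e)
\[
G(X)=-\tfrac12(3g-1)\la\dot Y^2Y^{g-3}\ra\,\lambda .
\]
So $a=A$ by Lemma \ref{subtract}.

Let $1\le j\le g/2$ and $h=g-j\ge2$. We evaluate the three sums of Proposition \ref{boundary}, each divided by $h-1$, using Proposition \ref{counts} and Lemma \ref{special}.

We have $\la\Psi_h(X)\ra=\la\Psi_h(\tX)\ra=\la\dot{\tilde Q}_h\ra=0$. Hence the series $\dot Q_h-\Psi_h(X)$ has no constant term, and the first sum gives
\[
\bigl\la(\dot Q_h-\Psi_h(X))(Y^j-\Phi_j(X))\bigr\ra .
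\]
For $\tX$ both factors are $O(u)$, so we may replace $\la\ \ra$ by $\La\ \Ra$. After integration by parts the three sums give
\begin{gather*}
hj\,T+\La\dot XQ_h\Phi_j'(X)-\Psi_h(X)Y^j\Ra,\\
\La\Phi_j'(X)(2Y^h-\dot XQ_h)\Ra,\qquad
\La(2\Phi_h'(X)+\Psi_h(X))Y^j\Ra .
\end{gather*}
By \eqref{test} they add up to $2b_j$. So $b_j=B_j$.

Since $\Phi_1=x$, it follows that
\[
a+b_1=(2g-1)T+\La Y^{g-1}\Ra+\La\Phi_{g-1}'(X)Y\Ra .
\]
On the other hand \eqref{test}, Propositions \ref{boundary} and \ref{genusone}, and Lemma \ref{special} give
\begin{align*}
a-12b_0+b_1&=24\,[x^{-1}]\,\Phi_{g-1}(x)L(v)\\
&=\La\Phi_{g-1}'(X)Y\Ra+12\,[x^{-1}]\,\dot{\tX}(v)\tY(v)^{g-1}\Sigma(x).
\end{align*}
Hence $b_0=B_0$ and $\cD=\cA$. Corollary \ref{reduced} and M\"obius inversion complete the proof.
\end{proof}

\section{One Special Fibre}

\begin{proof}[Proof of Theorem \ref{one}]
By Corollary \ref{reduced}, the coefficient of $\epsilon\prod y_{m_i}$ in $\cA$ at $X=X_0+\epsilon u^{-2}$ is $(3g-2)\varepsilon_\mu[D_\mu]$. Write $\varepsilon_\mu[D_\mu]=a\lambda-\sum b_j\delta_j$.

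At $\epsilon=0$ we have $\tX=X_0$ and $Y_0(v)^h=\sum_kc_{h,k}x^k$. Thus
\[
\sum_{k\geq 1}k\,c_{j,k}c_{g-j,-k}=[x^{-1}]\,\Phi_j'(x)\,Y_0(v)^{g-j}.
\]
This expression is symmetric in $j$ and $g-j$, because $Y_0(v)^{g-j}\partial_xY_0(v)^j$ is a derivative and so has no term in $x^{-1}$. As $(3j-1)+(3(g-j)-1)=3g-2$, formula \eqref{spec} gives
\[
a=\frac{3g-1}2\,\tau,\qquad b_j=\frac{j(g-j)}2\,\tau+\gamma_j\quad(j\ge1).
\]
Here $\tau$ is the coefficient of $\prod y_{m_i}$ in
\[
\la\dot X_0\dot Y_0^2Y_0^{g-3}\ra=-\frac1{g-2}\la\dot X_0\ddot Y_0Y_0^{g-2}\ra .
\]
With $s_k=\sum m_i^k$, expanding the last product gives
\[
\tau=\frac{(g-3)!\prod m_i^2}{d!\,|\Aut\mu|}\bigl(d(d-1)+d(s_2-s_{-1})-(s_2s_{-1}-d)\bigr).
\]
The bracket equals $(d-s_{-1})(d+s_2)$, so $\tau=qN/((g-1)(g-2))$. Expanding $-\la\dot X_0Y_0^{g-1}\ra$ in the same way gives $\gamma_1=N$. The series $v$ and $Y_0(v)=x+\sum(m^2-1)y_mv^m$ have non-negative coefficients, so $\gamma_j\ge0$.

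A cover counted by $L_E$ has degree at least $E$ and at most $E-2$ poles. Its fibre over $\infty$ is therefore neither unramified nor simple. By Proposition \ref{boundary} we get $12b_0=a+b_1=(2g-1)\tau+N$.

Finally, the monodromy group of our covers is transitive and generated by transpositions, so it is the full symmetric group. By Kluitmann's theorem \cite{Kl} the braid group acts transitively on the tuples of transpositions of given length and product that generate the symmetric group. Hence $D_\mu$ is irreducible, as in \cite[\S6]{GK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slope}]
We have $q=g+\sum(m_i^2-1)>g$, so $N<g\tau$. Therefore
\[
b_0<\frac{3g-1}{12}\,\tau\le\frac{g-1}2\,\tau\le b_j\qquad(j\ge1),
\]
and the slope is $a/b_0$. This is the stated expression, which increases strictly with $q$. We have $g+3\le q\le g(g-1)$, with equality exactly for $(2,1^{d-2})$ and for $(g-1)$. If $g=\sum(m_i+1)$ is even, then $\mu$ has an even number of even parts. In that case $q\ge g+6$, with equality only for $(2,2,1^{d-4})$.
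\end{proof}

\section{Some Final Checks}

No previously known class of a Hurwitz divisor was used above, so these classes provide independent tests.

For $g=2k$ and $\mu=(2,2,1^{k-3})$ we have $q=2k+6$ and $N=12(k-1)(k-2)N_0$, where $N_0=\binom{2k}{k+1}/k$. Theorem \ref{one} gives
\[
a=6N_0\,\frac{(6k-1)(k-2)(k+3)}{2k-1},\qquad
b_0=2N_0\,\frac{(k-2)(3k^2+4k-1)}{2k-1},
\]
as in \cite{GK}. For $k=3$ we find $\tau=72$ and $(\gamma_1,\gamma_2,\gamma_3)=(120,156,135)$. So
\[
[D_{(2,2)}]=612\lambda-76\delta_0-300\delta_1-444\delta_2-459\delta_3 ,
\]
which again agrees with \cite{GK}.

For $g=3$ Theorem \ref{main} gives
\[
\cA_{(m),(m)}=8(m^6-1)\lambda-\frac{5m^6+m^4+6m-12}6\,\delta_0-2(m^6+m^4+2m^2-4)\,\delta_1 .
\]
For $m=2$ we have $\varepsilon_{\mu,\nu}=56$ and obtain the hyperelliptic class $9\lambda-\delta_0-3\delta_1$. For $m=3$ we obtain
\[
[D_{(3),(3)}]=2912\lambda-311\delta_0-824\delta_1 .
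\]

For $g=5$ and $\mu=\nu=(3,1)$ both a non-trivial balanced partition and the rigid covers of genus one contribute. The relevant coefficient of $T$ is $3240-112=3128$, and
\[
[D_{(3,1),(3,1)}]=10948\lambda-1260\delta_0-4184\delta_1-6276\delta_2 .
\]
The last two classes are the cases $d=3$ and $d=4$ of \cite[Thm.\ 1.1]{Fa}, where the term printed as $1885$ in the arXiv version has to be read as $1885d$.

\end{document}
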